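\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\numberwithin{equation}{section}
\numberwithin{figure}{section}

\newcommand{\SL}{\textnormal{SL}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sd}{\mathbin{\triangle}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\setlist[enumerate]{leftmargin=26pt,itemsep=0pt,topsep=2pt}
\setlist[enumerate,1]{label=\emph{(\roman*)}}

\makeatletter
\renewcommand\section{\@startsection{section}{1}{\z@}{-3.5ex \@plus -1ex \@minus -.2ex}{1.3ex \@plus.2ex}{\normalfont\large\scshape}}
\makeatother

\title{\vspace{-6ex}\bf\large Counting models for $\textnormal{\textbf{SL}}_{\boldsymbol{k}}$-friezes and totally positive matrices}
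\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The entries of a Conway--Coxeter frieze count perfect matchings of a planar graph, and Farey addition shows that every totally positive integer matrix with two rows counts paths in a planar network. Over the real numbers, and with weights, these facts extend to every rank by theorems of Brenti and Postnikov. Here we study the extension over the integers, without weights. We classify the $\SL_k$-friezes whose entries count matchings: for every $k$, they are in one-to-one correspondence with Postnikov graphs. This rests on a characterisation of reduced plabic graphs by uniqueness of extremal matchings. We then prove an integral converse to the Lindstr\"om--Gessel--Viennot lemma: almost every totally positive integer matrix counts paths in an unweighted planar network, and almost every primitive integer point of the positive Grassmannian counts matchings. From rank three onwards there are infinitely many exceptions. Finally, we show that every primitive positive point, exceptional or not, can be built by adding adjacent columns and then subtracting adjacent columns without ever creating a negative minor.
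\end{abstract}

\section{Introduction}

Conway and Coxeter \cite{CoCo1973} proved that friezes of positive integers correspond to triangulated polygons, and soon afterwards Broline, Crowe and Isaacs \cite{BrCrIs1974} explained what the entries count. In the formulation of Carroll and Price (see \cite{Pr2020}), one joins each triangle to its three corners to obtain a planar bipartite graph. The entry $m_{i,j}$ is then the number of perfect matchings of this graph with the corners $i$ and $j$ removed. Short \cite{Sh2023} placed the classification of friezes and $\SL_2$-tilings within the Farey graph, where counting procedures of this kind become repeated Farey addition; see also \cite{KaShSoZa2026}.

Much less is known in higher rank. Tame $\SL_k$-tilings can still be described by pairs of paths \cite{PeSe2025}, but positivity is poorly understood. Morier-Genoud \cite{Mo2012} asked whether positive $\SL_3$-friezes correspond to combinatorial objects resembling triangulations, and the classification problem for general $k$ is discussed in \cite{BaFaGrSeTo2021}. Figure~\ref{fig1} displays a small example, known to lie outside the class obtained by setting the variables of a cluster equal to 1 \cite{Mo2012}. Its entries are normalised areas of triangles in a lattice hexagon.

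\begin{figure}[ht]
\centering
\begin{minipage}{0.55\textwidth}
\[
\arraycolsep=4pt
\begin{array}{cccccccccccccc}
&1&&1&&1&&1&&1&&1&&\\
\cdots&&2&&2&&2&&2&&2&&2&\cdots\\
\cdots&2&&2&&2&&2&&2&&2&&\cdots\\
&&1&&1&&1&&1&&1&&1&
\end{array}
\]
\end{minipage}
\begin{minipage}{0.25\textwidth}
\centering
\begin{tikzpicture}[scale=0.85]
\draw[thick] (0,0)--(1,0)--(2,1)--(2,2)--(1,2)--(0,1)--cycle;
\foreach \x in {0,1,2} \foreach \y in {0,1,2} \fill (\x,\y) circle (1.6pt);
\end{tikzpicture}
\end{minipage}
\caption{A positive $\SL_3$-frieze of order 6 (rows of zeros omitted), and its hexagon}
\label{fig1}
\end{figure}

Our purpose is to find out how far the counting interpretation of friezes extends. We allow arbitrary planar bipartite graphs, with no assumption that they come from a cluster structure. This introduction states all the results, and the later sections supply the proofs.

\begin{definition}
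A \emph{disc graph} is a finite graph embedded in a closed disc, possibly with multiple edges. It meets the boundary circle in points labelled $1,2,\dots,n$ clockwise, and the word \emph{vertex} is reserved for its interior vertices. Each boundary point lies on a single edge, called a \emph{leg}, which joins it to a vertex. The vertices are coloured black and white, and adjacent vertices have different colours.

A \emph{matching} is a set $M$ of edges that covers each vertex exactly once. Its \emph{boundary} $\partial M$ is the set of those $i$ for which either leg $i$ belongs to $M$ and ends at a white vertex, or leg $i$ does not belong to $M$ and ends at a black vertex. We write $D_G(I)$ for the number of matchings of the disc graph $G$ with boundary $I$.
\end{definition}

Comparing the numbers of black and white vertices shows that all boundaries of matchings of $G$ have the same size $k$. For a $k\times n$ matrix $V$, let $\Delta_I(V)$ denote the maximal minor with column set $I$. The link with friezes is the following known fact (see \cite[Section~3]{MuSp2017}).
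\begin{enumerate}[label=(P)]
\item If $G$ has a matching, then there is a real $k\times n$ matrix $V$ such that $D_G(I)=\Delta_I(V)$ for every $k$-element set $I$.
\end{enumerate}

We use the description of tame friezes by sequences of vectors \cite{MoOvScTa2014,BaFaGrSeTo2021} as our definition.

\begin{definition}
Let $2\leq k\leq n-2$. Let $(v_i)$ be a bi-infinite sequence in $\Z^k$ with $v_{i+n}=(-1)^{k-1}v_i$ and $\det(v_i,\dots,v_{i+k-1})=1$, for $i\in\Z$. The array
\[
m_{i,j}=\det(v_i,\dots,v_{i+k-2},v_j),\qquad i+k-1\leq j\leq i+n-1,
\]
is an \emph{$\SL_k$-frieze of order $n$}. It is \emph{counted} by a disc graph $G$ if $m_{i,j}=D_G(\{i,\dots,i+k-2,j\})$ for all such $i$ and $j$, with labels read modulo $n$.
\end{definition}

Thus every positive $\SL_2$-frieze is counted. To say which friezes are counted in general, we need the \emph{zigzag paths} of a disc graph. These are the maximal walks that turn as far left as possible at white vertices and as far right as possible at black vertices. Each edge, taken with a direction, belongs to exactly one zigzag path, which is either closed or runs between boundary points.

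\begin{definition}
A disc graph in which every vertex has degree at least three is \emph{reduced} if no zigzag path is closed, no zigzag path uses an edge twice, and no two zigzag paths traverse two common edges in the same order. It is a \emph{Postnikov graph of type $(k,n)$} if, in addition, the zigzag path that starts at $i$ ends at $i+k$, for every $i$.
\end{definition}

This agrees with the usual notion of a reduced plabic graph, by \cite[Theorem~13.2]{Po2006}. We consider graphs up to isotopy. Postnikov graphs of type $(k,n)$ correspond to maximal weakly separated collections of $k$-element sets \cite{OhPoSp2015}, and for $k=2$ they correspond to triangulated $n$-gons.

\begin{theorem}\label{thm1}
Let $2\leq k\leq n-2$. Each Postnikov graph of type $(k,n)$ counts an $\SL_k$-frieze, and this gives a one-to-one correspondence between Postnikov graphs of type $(k,n)$ and those $\SL_k$-friezes of order $n$ that are counted by some disc graph.
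\end{theorem}

That Postnikov graphs give friezes follows from the work of Marsh and Scott \cite{MaSc2016} and Muller and Speyer \cite{MuSp2017}. The new assertion is that no other graph produces any further frieze. For instance, there are 51 positive $\SL_3$-friezes of order 6 \cite{MoOvTa2012} and 34 Postnikov graphs of type $(3,6)$ (see \cite{RiWi2019}), so exactly 17 of these friezes have no matching model. For each $n\geq 9$ there are infinitely many positive $\SL_3$-friezes of order $n$ \cite{Mo2012}, and only finitely many are counted.

We deduce Theorem~\ref{thm1} from a statement that applies to every positroid. For each label $a$, let $<_a$ be the order $a<_a a+1<_a\dots<_a a-1$, and let $I_a$ be the boundary of a matching of $G$ that is lexicographically least for $<_a$. The sequence $I_1,\dots,I_n$ is the \emph{Grassmann necklace} of $G$.

\begin{theorem}\label{thm2}
Let $G$ be a disc graph that has a matching and in which every vertex has degree at least three. Then $G$ is reduced if and only if $D_G(I_a)=1$, for $a=1,2,\dots,n$.
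\end{theorem}

The `only if' part is in \cite{MuSp2017}, and we prove the converse. The idea of comparing consecutive extremal matchings to obtain zigzag paths comes from the theory of dimers on the torus \cite{HaVe2007,Gu2008}.

Theorem~\ref{thm1} might suggest that counting models are rare in higher rank. In fact their scarcity is caused by the borders of 1s, and the picture is reversed once that condition is dropped. It is best to explain this first for matrices. A real matrix is \emph{totally positive} if all its minors, of all sizes, are positive.

\begin{definition}
A \emph{network} is a finite acyclic directed graph, possibly with multiple edges, with distinct \emph{sources} $s_1,\dots,s_k$ that have no incoming edges and \emph{sinks} $t_1,\dots,t_n$ that have no outgoing edges. It is \emph{non-crossing} if, whenever $i<i'$ and $j<j'$, each path from $s_i$ to $t_{j'}$ meets each path from $s_{i'}$ to $t_j$. A \emph{Lindstr\"om matrix} is a matrix whose $(i,j)$ entry is the number of paths from $s_i$ to $t_j$ in some non-crossing network.
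\end{definition}

The main examples are \emph{planar} networks, which are drawn in a rectangle with the sources in order down the left side and the sinks in order down the right side. By the lemma of Lindstr\"om, Gessel and Viennot \cite{Li1973,GeVi1985}, every minor of a Lindstr\"om matrix counts families of disjoint paths. This is the standard combinatorial explanation of total positivity. Brenti \cite[Theorem~3.1]{Br1995} proved a converse over the reals: every matrix with non-negative minors is the weighted path matrix of a planar network with non-negative real edge weights. Postnikov \cite{Po2006} proved the analogue for Grassmannians. The weights in these theorems are usually fractions even when the matrix is integral, so the theorems do not say that the entries count anything.

With two rows, the Farey graph removes the fractions. Start from the columns $\binom10,\binom01$ and repeatedly insert the sum of two neighbouring columns between them. Every primitive vector in the positive quadrant eventually appears, in order of slope. After deleting some columns and multiplying the others by positive integers, we can reach any totally positive $2\times n$ integer matrix. Each of these steps is carried out by a planar network, so all such matrices are Lindstr\"om matrices. Our next theorem recovers this conclusion asymptotically in every rank.

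\begin{theorem}\label{thm3}
Let $K$ be a compact set of totally positive $k\times n$ matrices. There is a number $t_0$ such that, for $t\geq t_0$, every integer matrix in $tK$ is the path matrix of an unweighted planar network. In particular, among totally positive $k\times n$ integer matrices with entries at most $H$, the proportion of Lindstr\"om matrices tends to $1$ as $H\to\infty$.
\end{theorem}

Notice that there are no congruence conditions. To state the version for Grassmannians, we define a \emph{positive Pl\"ucker vector of type $(k,n)$}, where $1\leq k<n$, to be the vector $p=(\Delta_I(V))_I$ of maximal minors of a $k\times n$ integer matrix $V$, provided these minors are all positive. It is \emph{primitive} if its coordinates have no common factor, and \emph{counted} if $p=(D_G(I))_I$ for some disc graph $G$. For $k=2$ these vectors are the positive integer friezes with coefficients of \cite{CuHoJo2020}, and higher-rank versions appear in \cite{Cu2022}.

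\begin{theorem}\label{thm4}
Among primitive positive Pl\"ucker vectors of type $(k,n)$ with Euclidean norm at most $H$, the proportion that are counted tends to $1$ as $H\to\infty$.
\end{theorem}

Neither theorem holds without exceptions, and we can say exactly in which types the exceptions to Theorem~\ref{thm4} occur.

\begin{theorem}\label{thm5}
If $k\leq 2$ or $n-k\leq 2$, then every positive Pl\"ucker vector of type $(k,n)$ is counted. In every other type there are infinitely many primitive positive Pl\"ucker vectors that are not counted. Furthermore, the totally positive matrix
\[
T=\begin{pmatrix}2&2&1\\2&3&2\\1&2&2\end{pmatrix}\in\SL_3(\Z)
\]
is not a Lindstr\"om matrix, and there are totally positive $3\times 6$ integer matrices with all minors arbitrarily large that are not Lindstr\"om matrices.
\end{theorem}

The matrix $T$ comes from the frieze of Figure~\ref{fig1}.

Our final result applies to the exceptions too. Let $x_i$ and $y_i$ be the $n\times n$ matrices obtained from the identity by placing a 1 in position $(i,i+1)$ and $(i+1,i)$, respectively, and let $\mathcal{S}_n$ be the monoid they generate. Multiplying on the right by a generator adds one column to a neighbouring column. The monoid $\mathcal{S}_2$ consists of all matrices in $\SL_2(\Z)$ with non-negative entries, and the letters of a word record the turns of a path in the dual tree of the Farey graph. The matrix $T$ shows that $\mathcal{S}_3$ does not contain every totally positive element of $\SL_3(\Z)$. What survives is the following.

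\begin{theorem}\label{thm6}\leavevmode
\begin{enumerate}
\item If $M\in\SL_n(\Z)$ is totally positive, then $AMB\in\mathcal{S}_n$ for some $A,B\in\mathcal{S}_n$.
\item Every primitive positive Pl\"ucker vector is represented by a matrix that is obtained from $(0\mid \mathrm{Id}_k)$ by a sequence of additions of a column to a neighbouring column, followed by a sequence of subtractions of a column from a neighbouring column, with all maximal minors non-negative at every stage.
\end{enumerate}
\end{theorem}

In particular, part (ii) generates every $\SL_k$-frieze whose vectors $v_1,\dots,v_n$ have positive maximal minors. The subtractions are unavoidable unless the frieze is one of those in Theorem~\ref{thm1}.

We should be clear about two limitations. We do not give a bijection between all positive $\SL_k$-friezes and a class of combinatorial objects; Theorem~\ref{thm1} shows that planar matching models cannot supply one. Nor do we list all the exceptions to Theorems~\ref{thm3} and~\ref{thm4}.

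\section{Reduced graphs}\label{sec2}

This section contains the proof of Theorem~\ref{thm2}.

Suppose first that $G$ is reduced, and give each edge a non-zero complex weight. Muller and Speyer \cite{MuSp2017} show that the weighted matching sums then define a point of the open positroid variety, which means that the sums with boundaries $I_1,\dots,I_n$ do not vanish. A polynomial with no zero on a complex torus is a monomial, so $D_G(I_a)=1$ for each $a$.

For the rest of the section we assume, conversely, that there is just one matching $M_a$ with boundary $I_a$, for each $a$. We will use the basic property $I_a\setminus\{a\}\subset I_{a+1}$ of Grassmann necklaces \cite[Section~16]{Po2006}.

\begin{lemma}\label{lemA}
The symmetric difference $\gamma_a=M_a\sd M_{a+1}$ is a path without repeated vertices, and it is the zigzag path that starts at $a$.
\end{lemma}

\begin{proof}
Direct the edges of $M_a$ towards white vertices and away from black vertices, and direct all other edges the opposite way. Then each white vertex has exactly one incoming edge, and each black vertex has exactly one outgoing edge. The boundary points in $I_a$ are sources and the others are sinks.

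If $P$ is a directed cycle, then $M_a\sd P$ is a matching with boundary $I_a$, so there are no directed cycles. If $P$ is a directed path from a source $i$ to a sink $j$, then $M_a\sd P$ is a matching with boundary $(I_a\setminus\{i\})\cup\{j\}$. Every matching $M$ with that boundary arises in this way, because the components of $M_a\sd M$ are directed paths and cycles. Since every vertex has both incoming and outgoing edges, every edge lies on a directed path from a source to a sink.

The minimality of $I_a$ implies that
\begin{equation}\label{eqn1}
i<_a j\quad\text{whenever there is a directed path from the source $i$ to the sink $j$.}
\end{equation}
In particular, $a$ is a source. Let $\pi(a)$ be the first sink, in the order $<_a$, that can be reached from $a$. The boundaries containing $I_a\setminus\{a\}$ are obtained by adjoining to that set either $a$ or a sink that can be reached from $a$. Since $a$ comes last in the order $<_{a+1}$, we have $I_{a+1}=(I_a\setminus\{a\})\cup\{\pi(a)\}$. As $M_{a+1}$ is the only matching with this boundary, $\gamma_a$ is the only directed path from $a$ to $\pi(a)$.

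The boundary points $i$ with $a<_a i<_a\pi(a)$ lie to the left of $\gamma_a$, and those with $\pi(a)<_a i$ lie to the right. Suppose that an edge leaves $\gamma_a$ on the left, and extend it forwards to a sink. If this path meets $\gamma_a$ again, then it does so at a later vertex, and we obtain a second directed path from $a$ to $\pi(a)$. Otherwise it ends at a sink that precedes $\pi(a)$. Both outcomes are impossible. Next suppose that an edge enters $\gamma_a$ from the right, and extend it backwards to a source. We obtain either a second directed path from $a$ to $\pi(a)$, or a directed path to $\pi(a)$ that violates \eqref{eqn1}.

At a white vertex of $\gamma_a$ all the edges outside $\gamma_a$ are outgoing, so they lie on the right. At a black vertex they are incoming, so they lie on the left. Hence $\gamma_a$ is a zigzag path.
\end{proof}

\begin{lemma}\label{lemB}
Each edge of $G$ lies on exactly two of the paths $\gamma_1,\dots,\gamma_n$, which traverse it in opposite directions.
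\end{lemma}

\begin{proof}
An edge $e$ lies on $\gamma_a$ precisely when it belongs to one of $M_a$ and $M_{a+1}$ but not the other. This happens for an even number of labels $a$. Each direction of $e$ belongs to only one zigzag path, so the number is 0 or 2. If it is 2, then both zigzag paths through $e$ are among the $\gamma_a$. An edge that is next to $e$ in the cyclic order at a vertex lies on one of these two paths, so the number is 2 for that edge as well. Now leg $a$ lies on $\gamma_a$, and we saw in the previous proof that every edge is connected to a leg. The result follows.
\end{proof}

These lemmas show that $\gamma_1,\dots,\gamma_n$ are the only zigzag paths, so no zigzag path is closed or repeats an edge. It remains to show that, for $a\neq b$, the paths $\gamma_a$ and $\gamma_b$ traverse their common edges in opposite orders. We do this by constructing a function on edges that increases along one path and decreases along the other.

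Define $w(a)=w(b)=\tfrac12$, and $w(c)=1$ for $a<_a c<_a b$, and $w(c)=0$ otherwise. For a face $f$ of $G$, let $h(f)$ be the sum of $w(c)$ over those $c$ for which $f$ lies to the left of $\gamma_c$. For an edge $e$, let $\psi(e)$ be the sum of the values of $h$ on the two sides of $e$. Suppose that $e$ lies on $\gamma_a$ and $\gamma_c$, and let $L$ and $R$ be the faces to the left and right of $\gamma_a$ along $e$. Then $h(L)-h(R)=w(a)-w(c)$, so
\begin{equation}\label{eqn2}
\psi(e)=2h(L)-w(a)+w(c)=2h(R)+w(a)-w(c).
\end{equation}

Let $A(e)=\{d: e\in M_d\}$. By Lemma~\ref{lemB}, this is a non-empty proper cyclic interval of labels. The intervals belonging to the edges at any one vertex partition the set of labels.

Let $e$ and $e'$ be consecutive edges of $\gamma_a$, and let $\gamma_c$ and $\gamma_{c'}$ be the other zigzag paths through them. Suppose that the vertex between them is white. Then $e\in M_a$ and $e'\in M_{a+1}$, so
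\[
A(e)=\{c+1,\dots,a\}\quad\text{and}\quad A(e')=\{a+1,\dots,c'\}.
\]
These intervals are disjoint, and they do not cover all labels because the vertex has a third edge. Hence $c'<_a c$. The face $L$ is the same for $e$ and $e'$, so \eqref{eqn2} gives $\psi(e')-\psi(e)=w(c')-w(c)$. If instead the vertex is black, then $e\in M_{a+1}$ and $e'\in M_a$, so $c<_a c'$. This time the face $R$ is the same for both edges, and $\psi(e')-\psi(e)=w(c)-w(c')$.

The function $w$ is non-increasing on $a+1,a+2,\dots,a-1$, and among these labels it takes the value $\tfrac12$ only at $b$. In both cases, therefore, $\psi(e')\geq\psi(e)$, with strict inequality if $c=b$. So $\psi$ is strictly increasing on the common edges of $\gamma_a$ and $\gamma_b$, taken in the order of $\gamma_a$.

Now exchange $a$ and $b$. This replaces $w$ by $1-w$. The number of paths that have a given face on their left does not change when we cross an edge, by Lemma~\ref{lemB}, so $\psi$ is replaced by a constant minus $\psi$. Hence $\psi$ is strictly decreasing on the common edges, taken in the order of $\gamma_b$. The two orders are opposite, and Theorem~\ref{thm2} is proved.

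\section{Counted friezes}\label{sec3}

Here we deduce Theorem~\ref{thm1}. Throughout, $2\leq k\leq n-2$ and $J_a=\{a,\dots,a+k-1\}$.

The numbers $D_G(I)$ are unchanged by the following two familiar operations. A vertex of degree two that joins a leg to a vertex $y$ can be removed, with the leg reattached to $y$. A vertex of degree two that joins distinct vertices $y$ and $y'$ can be removed, with $y$ and $y'$ merged. By reversing the first operation we can choose the colour of the vertex at the end of any leg.

\begin{lemma}\label{lemC}
If $D_G(J_a)=1$ for every $a$, then there is a Postnikov graph $G'$ of type $(k,n)$ with $D_{G'}=D_G$.
\end{lemma}

\begin{proof}
Choose $G'$ with $D_{G'}=D_G$ and as few vertices as possible. It has no isolated vertices, since it has a matching. Each label belongs to some but not all of the sets $J_a$, so each leg belongs to some but not all matchings.

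Suppose that $x$ is a vertex of degree one. Its edge belongs to every matching, so it is not a leg, and it leads to a vertex $y$. The other edges at $y$ belong to no matching, so they are not legs either. We could therefore delete $x$, $y$ and their edges, contrary to minimality.

Suppose that $x$ has degree two. Neither of the two operations applies, so either the edges at $x$ lead to the same vertex or they are both legs. In the first case, exchanging the two edges shows that every $D_{G'}(I)$ is even, which is false. In the second case the two legs cut the disc in two, and one of the pieces contains a non-empty proper cyclic interval $J$ of the remaining labels. That piece is itself a disc graph, so $|J_a\cap J|$ does not depend on $a$. But then $a\in J$ if and only if $a+k\in J$, which is impossible for such an interval.

Thus all vertices of $G'$ have degree at least three. The Grassmann necklace of $G'$ is $J_1,\dots,J_n$, so $G'$ is reduced, by Theorem~\ref{thm2}. By Lemma~\ref{lemA}, the zigzag path from $a$ ends at $a+k$.
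\end{proof}

If $G$ counts an $\SL_k$-frieze, then $D_G(J_a)=m_{a,a+k-1}=1$. Lemma~\ref{lemC} therefore shows that every counted frieze is counted by a Postnikov graph.

In the other direction, let $G$ be a Postnikov graph of type $(k,n)$. Every $k$-element set is the boundary of a matching of $G$ \cite{Po2006,MuSp2017}, and $D_G(J_a)=1$ by Theorem~\ref{thm2}. Choose $V$ as in (P), with the identity matrix in its first $k$ columns. Each entry of $V$ is then 0 or, up to sign, a maximal minor, so $V$ is an integer matrix. Its columns, extended by the rule $v_{i+n}=(-1)^{k-1}v_i$, define an $\SL_k$-frieze that is counted by $G$.

It remains to show that the frieze determines $G$. The linear forms $\det(v_i,\dots,v_{i+k-2},\cdot\,)$, for $i=1,\dots,k$, are linearly independent, because their values on $v_k,\dots,v_{2k-1}$ form a triangular matrix with 1s on the diagonal. So the frieze determines the row space of $V$, and hence the vector $p=(D_G(I))_I$. We now quote three results. Each face of $G$ has a label, which is a $k$-element set.
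\begin{enumerate}
\item The set of face labels determines $G$ \cite{OhPoSp2015}.
\item The Pl\"ucker coordinates indexed by the face labels form a cluster \cite{Sc2006}, so every Pl\"ucker coordinate is a Laurent polynomial in them with positive integer coefficients \cite{LeSc2015}.
\item There is a map $\tau$, the twist, which does not depend on $G$ and has the following property. If it is applied to the vector of weighted matching sums of $G$, then the coordinates of the image that are indexed by face labels are Laurent monomials in the weights \cite{MuSp2017}. With all weights equal to 1, these coordinates of $\tau(p)$ equal 1.
\end{enumerate}

We finish with an argument adapted from \cite{Mo2012}. Suppose that another Postnikov graph $G'$ gives the same vector $p$, and let $I$ be one of its face labels. Then $\Delta_I$ takes the value 1 at $\tau(p)$, so its Laurent expansion in the cluster of $G$ has a single term. The homogeneous coordinate ring of the Grassmannian is a unique factorisation domain in which the Pl\"ucker coordinates are distinct irreducibles, so $I$ is a face label of $G$. By symmetry the two graphs have the same face labels, and hence $G=G'$. This establishes Theorem~\ref{thm1}.

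\section{Networks}\label{sec4}

In preparation for the remaining theorems, we describe Lindstr\"om matrices algebraically. A \emph{staircase matrix} is a matrix of non-negative integers that has no pair of non-zero entries in positions $(i,j')$ and $(i',j)$ with $i<i'$ and $j<j'$. The next lemma shows that nothing is gained by allowing networks that are not planar. It is in the spirit of Thomassen's two-paths theorem for acyclic digraphs \cite{Th1985}.

\begin{lemma}\label{lemD}
The following are equivalent for a matrix $M$:
\begin{enumerate}
\item $M$ is a product of staircase matrices
\item $M$ is the path matrix of a planar network
\item $M$ is a Lindstr\"om matrix.
\end{enumerate}
\end{lemma}

\begin{proof}
A staircase matrix is the path matrix of a planar network in which every edge joins a source to a sink. Placing such networks side by side multiplies the matrices, so (i) implies (ii). Planar networks are non-crossing, so (ii) implies (iii).

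We prove that (iii) implies (i) by induction on the number of \emph{inner} vertices, meaning those other than the sources and sinks. If there are none, then $M$ is a staircase matrix. Suppose that an inner vertex $z$ has at most one in-neighbour or at most one out-neighbour. Delete $z$, and insert an edge $x\to y$ for each two-edge path $x\to z\to y$. The path matrix is unchanged. The new edges have a common end, so two disjoint paths cannot both use them. Hence disjoint paths in the new network lift to disjoint paths in the old one, the new network is non-crossing, and the inductive hypothesis applies.

We can now assume that each inner vertex has at least two in-neighbours and at least two out-neighbours. Order the vertices so that all edges point forwards, with the sources first and the sinks last. From any two distinct vertices that are not sources there are disjoint paths to sinks. Indeed, we can repeatedly extend whichever path currently has the earlier end, choosing an out-neighbour that differs from the end of the other path.

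Let $z$ be the first inner vertex. Its in-neighbours are sources; let $s_p$ and $s_q$ be those with the least and greatest index, so $p<q$. Suppose that $p<r<q$ and $s_r$ has an out-neighbour $y\neq z$. Take disjoint paths from $y$ and $z$ to sinks. Put $s_r$ at the start of the first path, and either $s_p$ or $s_q$ at the start of the second. One of these two choices violates the non-crossing condition. Therefore all edges from $s_{p+1},\dots,s_{q-1}$ end at $z$.

Delete $s_{p+1},\dots,s_{q-1}$ and all edges into $z$, and make $z$ a source, placed between $s_p$ and $s_q$. This network is non-crossing, because a forbidden pair of paths from $s_i$ and $z$ would extend to a forbidden pair in the old network, by way of $s_q\to z$ if $i\leq p$ and $s_p\to z$ if $i\geq q$. Its path matrix $M'$ is a product of staircase matrices, by induction. Finally, $M=SM'$, where $S$ carries each surviving source to itself and records the numbers of edges from $s_p,\dots,s_q$ to $z$. This $S$ is a staircase matrix.
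\end{proof}

It follows that the class of Lindstr\"om matrices is closed under products, transposes and block diagonal sums $M\oplus M'$. It is also closed under duplicating a column, deleting a column, and adding a non-negative integer multiple of a column to a neighbouring column.

We call a matrix with $k$ rows \emph{counted} if its $k\times k$ minors are the numbers $D_G(I)$ for some disc graph $G$.

\begin{lemma}\label{lemE}
If $V$ is a counted $k\times r$ matrix and $M$ is an $r\times n$ Lindstr\"om matrix, then $VM$ is counted. In particular, every $k\times n$ Lindstr\"om matrix is counted.
\end{lemma}

\begin{proof}
Multiplication on the right by a staircase matrix is a composition of four column operations, each of which can be performed on a disc graph.

To duplicate column $i$, arrange that leg $i$ ends at a black vertex, and replace its boundary point by a white vertex with two legs. To replace columns $i$ and $i+1$ by their sum, arrange that both legs end at white vertices, and replace their boundary points by a single black vertex with one leg. To delete column $i$, arrange that leg $i$ ends at a white vertex, and remove the leg. To insert a zero column, insert a leg that ends at a black vertex of degree one. In each case the matching numbers change in the same way as the minors.

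For the last statement, observe that $\mathrm{Id}_k$ is counted by $k$ legs ending at white vertices of degree one.
\end{proof}

Let $E$ be the $k\times k$ matrix with columns $(-1)^{k-1}e_k,\dots,e_3,-e_2,e_1$, where $e_1,\dots,e_k$ is the standard basis. It is well known that the maximal minors of $(E\mid M)$ are exactly the minors of $M$ of all sizes, including the empty minor 1. The matrix $(E\mid\mathrm{Id}_k)$ is counted by the graph in which $i$ and $2k+1-i$ are joined through a white vertex of degree two, for each $i$. From Lemma~\ref{lemE} we conclude that
\begin{equation}\label{eqn3}
(E\mid M)\text{ is counted whenever $M$ is a Lindstr\"om matrix.}
\end{equation}

\section{Totally positive matrices}\label{sec5}

We turn to Theorem~\ref{thm3}. By approximating the weights in Brenti's theorem and clearing denominators, we can obtain a Lindstr\"om matrix close to the required one in direction. The difficulty is to correct the error exactly without destroying planarity. Our method is to move a basis of the integer lattice to one side of the network, at the cost of an arbitrarily small distortion, and to use that basis for the correction.

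\begin{lemma}\label{lemF}
For each $k\geq 1$ and $\varepsilon>0$ there is a $k\times 2k$ Lindstr\"om matrix $(U\mid P)$, where $U\in\SL_k(\Z)$ and each column of $P$ is a positive multiple of a vector within $\varepsilon$ of the corresponding column of $\mathrm{Id}_k$.
\end{lemma}

\begin{proof}
For $k=1$ take $(1\mid 1)$. Given such a matrix for $k-1$, form its block diagonal sum with $(1)$, placing $(1)$ first. This gives a Lindstr\"om matrix with columns
\[
e_1,\ u_2,\dots,u_k,\ p_2,\dots,p_k.
\]
For $j=2,\dots,k$ in turn, add $L$ times column $j-1$ to column $j$, where $L$ is a large integer. The first $k$ columns still have determinant 1, and column $k$ is now $L^{k-1}e_1+O(L^{k-2})$. Duplicate this column, and use the copy as $p_1$.
\end{proof}

\begin{lemma}\label{lemG}
Let $(U\mid P)$ and $(U'\mid Q)$ be matrices given by Lemma~\ref{lemF}, with $k$ rows and $n$ rows, respectively. There is a $\Z$-basis $F_1,\dots,F_{kn}$ of the group of $k\times n$ integer matrices such that
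\[
PXQ^T+d_1F_1+\dots+d_{kn}F_{kn}
\]
is a Lindstr\"om matrix, for every $k\times n$ Lindstr\"om matrix $X$ and all integers $d_1,\dots,d_{kn}\geq 0$.
\end{lemma}

\begin{proof}
Let $\Pi$ be the $k\times kn$ Pascal matrix with entries $\binom{j-1}{i-1}$. Any $k$ consecutive columns of $\Pi$ have determinant 1, as we see by taking repeated differences. Also, $\Pi$ is a Lindstr\"om matrix. To check this, start from a block of columns $c_1,\dots,c_k$ equal to $e_1,\dots,e_k$. Repeatedly place a copy of $c_1$ immediately to the left of the block and then add $c_{i+1}$ to $c_i$, for $i=1,\dots,k-1$ in turn. The copies are the columns of $\Pi$, and the block can be deleted at the end.

Let $a_1,\dots,a_{kn}$ be the columns of $U\Pi$, let $b_1,\dots,b_n$ be the columns of $U'$, and define
\[
F_j=a_j\,b_{\lceil j/k\rceil}^T,\qquad j=1,\dots,kn.
\]
The vectors $b_l$ form a basis of $\Z^n$, and the $k$ vectors $a_j$ that are paired with any one $b_l$ form a basis of $\Z^k$. Hence the matrices $F_j$ form a $\Z$-basis.

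Let $S$ be the $kn\times n$ staircase matrix with entry $d_j$ in position $(j,\lceil j/k\rceil)$ and zeros elsewhere. Then
\[
(U\mid P)\,\bigl(\Pi S\oplus X\bigr)\,(U'\mid Q)^T=\sum_j d_jF_j+PXQ^T,
\]
and all three factors on the left are Lindstr\"om matrices.
\end{proof}

\begin{lemma}\label{lemH}
Every non-empty open set of totally positive $k\times n$ matrices contains a matrix $Y$ such that $NY$ is a Lindstr\"om matrix for some positive integer $N$.
\end{lemma}

\begin{proof}
By Brenti's theorem, any matrix in the open set is the weighted path matrix of a planar network with non-negative weights. Subdivide edges, using extra weights 1, so that all paths from sources to sinks have the same length $\ell$. Perturb the weights to non-negative rationals with common denominator $q$, keeping the weighted path matrix $Y$ in the open set. Replacing each edge of weight $w$ by $qw$ parallel edges gives a planar network with path matrix $q^\ell Y$.
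\end{proof}

We can now prove Theorem~\ref{thm3}. By compactness and Lemma~\ref{lemD}, for the first statement it suffices to show that each totally positive real matrix $M_0$ has a neighbourhood $W$ such that all integer matrices in $tW$ are Lindstr\"om matrices when $t$ is large.

Total positivity is an open condition, and it is preserved by positive scalings of rows and columns. We can therefore choose $\varepsilon$ in Lemma~\ref{lemF} so small that $P$ and $Q$ are invertible and $P^{-1}M_0(Q^T)^{-1}$ is totally positive. Consider the set of totally positive matrices $Y$ for which $M_0-PYQ^T$ has positive coordinates in the basis $F_1,\dots,F_{kn}$. This set is open, and it contains
\[
P^{-1}\bigl(M_0-\delta(F_1+\dots+F_{kn})\bigr)(Q^T)^{-1}
\]
for small $\delta>0$. Choose $Y$ in this set and $N$ as in Lemma~\ref{lemH}. Then there are a neighbourhood $W$ of $M_0$ and a number $\eta>0$ such that all coordinates of $M'-PYQ^T$ exceed $\eta$, for $M'\in W$.

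Let $M$ be an integer matrix in $tW$, and let $m=\lfloor t/N\rfloor$. The matrix $X=mNY$ is a Lindstr\"om matrix, and
\[
M-PXQ^T=t\bigl(t^{-1}M-PYQ^T\bigr)+(t-mN)PYQ^T.
\]
The coordinates of the left-hand side are integers, because $F_1,\dots,F_{kn}$ is a $\Z$-basis. On the right-hand side, the first term has coordinates greater than $t\eta$ and the second term is bounded. So all the coordinates are positive integers when $t$ is large, and Lemma~\ref{lemG} shows that $M$ is a Lindstr\"om matrix.

For the second statement, let $\Omega$ be the set of totally positive matrices with entries at most 1. It is bounded, it has positive volume, and its boundary has measure zero. The number of integer matrices in $H\Omega$ is therefore asymptotic to $\operatorname{vol}(\Omega)H^{kn}$. Now apply the first statement to finite unions $K\subset\Omega$ of closed cubes whose volumes approach that of $\Omega$. This finishes the proof of Theorem~\ref{thm3}.

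\section{Friezes with coefficients}\label{sec6}

To obtain Theorem~\ref{thm4} from Theorem~\ref{thm3}, we must pass from positive maximal minors to total positivity by an integral change of basis.

We begin with an observation. If $(v_1,\dots,v_n)$ has positive maximal minors, then so does
\begin{equation}\label{eqn4}
(w,v_1,\dots,v_n),\quad\text{where}\quad w=v_1-\delta v_2+\dots+(-\delta)^{k-1}v_k
\end{equation}
and $\delta>0$ is small. Indeed, consider the minor formed from $w$ and the columns indexed by a set $J$, and let $i$ be the least index outside $J$. The lowest-order term of this minor is $\delta^{i-1}\Delta_{J\cup\{i\}}$, which is positive.

\begin{lemma}\label{lemI}
If the real $k\times n$ matrix $V$ has positive maximal minors, then $gV$ is totally positive for some $g\in\SL_k(\Z)$.
\end{lemma}

\begin{proof}
Apply \eqref{eqn4} $k$ times and perturb the new columns, to obtain a rational matrix $R$ such that $(R\mid V)$ has positive maximal minors. The matrix $h=ER^{-1}$ has positive determinant, so $(E\mid hV)$ has positive maximal minors. That is, $hV$ is totally positive.

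Using integer column operations, write $h=b^{-1}g_0$, where $g_0\in\SL_k(\Z)$ and $b$ is lower triangular with positive diagonal. Let $L$ be the lower triangular Pascal matrix, with entries $\binom{i-1}{j-1}$. Every minor that does not vanish identically on lower triangular matrices is positive at $L$ \cite{GeVi1985}. For a positive integer $t$, let $D_t=\operatorname{diag}(1,t,\dots,t^{k-1})$ and $L_t=D_tLD_t^{-1}\in\SL_k(\Z)$. Then
\[
L_tb=D_t\,L\,(D_t^{-1}bD_t)\,D_t^{-1},
\]
and $D_t^{-1}bD_t$ tends to the diagonal part of $b$ as $t\to\infty$. Hence, for large $t$, the invertible matrix $L_tb$ has non-negative minors. By the Cauchy--Binet formula, $L_tg_0V=(L_tb)(hV)$ is totally positive.
\end{proof}

\begin{lemma}\label{lemJ}
Let $K$ be a compact set of $k\times n$ matrices with positive maximal minors. For all sufficiently large $t$, every integer matrix in $tK$ is counted.
\end{lemma}

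\begin{proof}
By Lemma~\ref{lemI}, we can cover $K$ by finitely many compact sets $W$, for each of which there is an element $g\in\SL_k(\Z)$ such that $gW$ consists of totally positive matrices. If $V\in tW$ is an integer matrix and $t$ is large, then $gV$ is counted, by Theorem~\ref{thm3} and Lemma~\ref{lemE}. The matrices $V$ and $gV$ have the same maximal minors.
\end{proof}

Let us now prove Theorem~\ref{thm4}. Taking row lattices identifies primitive positive Pl\"ucker vectors $p$ with those primitive sublattices of $\Z^n$ of rank $k$ whose span lies in the positive Grassmannian. The latter is a non-empty open subset of the real Grassmannian, with boundary of measure zero. The covolume of the lattice is the Euclidean norm $|p|$.

We use the following theorem of Schmidt \cite{Sc1998}, in the form given by Horesh and Karasik \cite{HoKa2023}. Associate to each primitive sublattice of $\Z^n$ of rank $k$ its span and its shape (that is, its similarity class). As $H\to\infty$, the pairs that arise from lattices of covolume at most $H$ become equidistributed with respect to the product of the natural probability measures on the Grassmannian and on the space of shapes.

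Given $\varepsilon>0$, it follows that there are a compact subset of the positive Grassmannian and a compact set of shapes that together account for a proportion at least $1-\varepsilon$ of our vectors $p$, for all large $H$. A lattice with span and shape in these compact sets has a basis whose matrix lies in $|p|^{1/k}K$, where $K$ is a fixed compact set of matrices with positive maximal minors. By Lemma~\ref{lemJ}, all but finitely many of the corresponding vectors are counted. Since $\varepsilon$ is arbitrary, Theorem~\ref{thm4} follows.

\section{Hexagons}\label{sec7}

In this section we prove Theorem~\ref{thm5}. For coprime positive integers $a$ and $b$, let $v_1,\dots,v_6$ be the columns of
\[
V_{a,b}=\begin{pmatrix}1&1&1&1&1&1\\0&a&a+b&a+b&a&0\\0&0&b&a+b&a+b&b\end{pmatrix}.
\]
They are the vertices of a hexagon whose sides are parallel to those in Figure~\ref{fig1} and have lattice lengths alternately $a$ and $b$.

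Three cyclically consecutive columns have minor $ab$. A triple that contains exactly one cyclically consecutive pair $\{i,i+1\}$ has minor $a(a+b)$ if $i$ is odd, and $b(a+b)$ if $i$ is even. The two remaining triples have minor $a^2+ab+b^2$. These numbers are positive and have no common factor, so the columns generate $\Z^3$. Observe also that complementary triples have equal minors.

\begin{lemma}\label{lemK}
The matrix $V_{a,b}$ is not counted.
\end{lemma}

\begin{proof}
Suppose that it is counted by $G$, and choose $G$ with as few edges as possible. Then every edge other than a leg belongs to some matching. Exchanging the two colours replaces each boundary $\partial M$ by its complement, so the recoloured graph also counts $V_{a,b}$. We can therefore assume that leg 1 ends at a black vertex $z$.

No other leg $j$ ends at $z$, because a matching whose boundary omits both 1 and $j$ would then cover $z$ twice. The degree of $z$ is not 1, since some boundaries contain 1. It is not 2, since $z$ could then be removed. So $z$ has at least two edges besides its leg. Divide these edges into two non-empty consecutive groups, and split $z$ accordingly into two black vertices, each with its own leg. We obtain a disc graph $G'$ with boundary points $1',1'',2,\dots,6$ in clockwise order.

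Matchings of $G$ whose boundary omits 1 correspond to matchings of $G'$ whose boundary omits both $1'$ and $1''$. Matchings of $G$ whose boundary contains 1 correspond to matchings of $G'$ whose boundary contains exactly one of $1'$ and $1''$, and both possibilities occur. By (P), the numbers $D_{G'}(I)$ are the maximal minors of a real $3\times 7$ matrix. The first correspondence shows that, after applying an element of $\SL_3(\R)$, this matrix has the form $(v',v'',v_2,\dots,v_6)$. The second shows that
\[
v'+v''=v_1,\qquad v'\neq 0,\qquad v''\neq 0.
\]
The determinants $\det(v',v_i,v_j)$ are integers for $2\leq i<j$, and so are $\det(v',v_1,v_j)=\det(v',v'',v_j)$. Since the vectors $v_i$ generate $\Z^3$, it follows that $v'\in\Z^3$, and hence $v''\in\Z^3$.

Write $v'=(h,x,y)^T$. Any three columns of the $3\times 7$ matrix, taken in cyclic order, have non-negative determinant. In particular,
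\[
\det(v',v'',v_2)=ay,\qquad \det(v_6,v',v'')=-bx,\qquad \det(v_5,v_6,v')=a(x-y+bh)
\]
are all non-negative. Thus $x\leq 0\leq y$ and $bh\geq y-x$. As $v'\neq 0$, this forces $h\geq 1$. Next write $v''=(h_*,x_*,y_*)^T$. Then
\[
\det(v_6,v',v'')=bx_*,\qquad \det(v',v'',v_2)=-ay_*,\qquad \det(v'',v_2,v_3)=b(y_*-x_*+ah_*)
\]
are non-negative, and in the same way $h_*\geq 1$. But $h+h_*$ is the first coordinate of $v_1$, which is 1. This contradiction proves the lemma.
\end{proof}

We now assemble Theorem~\ref{thm5}. If $p$ is a positive Pl\"ucker vector of type $(k,n)$, then replacing each index set by its complement gives a positive Pl\"ucker vector of type $(n-k,n)$. (For primitive $p$, take the orthogonal lattice and change the signs of alternate coordinates; the general case follows by scaling.) Exchanging colours shows that one of these vectors is counted if and only if the other is.

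A positive integer matrix with one row is a staircase matrix, and we saw in the introduction that totally positive integer matrices with two rows are Lindstr\"om matrices. By Lemmas~\ref{lemE} and~\ref{lemI}, every positive Pl\"ucker vector with $k\leq 2$ is counted. Complementation deals with $n-k\leq 2$.

Suppose next that $3\leq k\leq n-3$. We can adjoin a column to an integer matrix while keeping its maximal minors positive, by using \eqref{eqn4} with rational $\delta$ and clearing denominators. This preserves primitivity. It also preserves the property of not being counted, by Lemma~\ref{lemE}, since the new column can be deleted again. Extend $V_{a,b}$ in this way to type $(3,k+3)$, take complements to reach type $(k,k+3)$, and extend again to type $(k,n)$. The resulting primitive vector is not counted. One of its coordinates is $ab$, so we obtain infinitely many different vectors.

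Lastly, $(E\mid T)$ has the same maximal minors as $V_{1,1}$, so $T$ is not a Lindstr\"om matrix, by \eqref{eqn3}. Choose $g\in\SL_3(\Z)$ such that $gV_{a,b}$ is totally positive. The totally positive matrices $T^mgV_{a,b}$ are not counted, so they are not Lindstr\"om matrices. Their minors of size three are at least $ab$, and their smaller minors are at least $3^m$, by the Cauchy--Binet formula. The proof of Theorem~\ref{thm5} is complete.

\section{Adding and subtracting columns}\label{sec8}

It remains to prove Theorem~\ref{thm6}. Let $\mathcal{U}$ be the group of upper unitriangular $n\times n$ integer matrices. It is generated as a group by $x_1,\dots,x_{n-1}$, and we write $\mathcal{P}$ for the monoid they generate. The first lemma is a standard property of nilpotent groups.

\begin{lemma}\label{lemL}
We have $\mathcal{U}=\mathcal{P}\mathcal{P}^{-1}=\mathcal{P}^{-1}\mathcal{P}$.
\end{lemma}

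\begin{proof}
Let $p,q\in\mathcal{P}$. The $2^m$ words of length $m$ in $p$ and $q$ give matrices whose entries are bounded by a polynomial in $m$. For large $m$, then, two different words give the same matrix. Cancelling their common initial segment shows that $p\mathcal{P}$ meets $q\mathcal{P}$, so $q^{-1}p\in\mathcal{P}\mathcal{P}^{-1}$. Hence $\mathcal{P}\mathcal{P}^{-1}$ is a group, and it equals $\mathcal{U}$. Cancelling the common final segment gives the other equality.
\end{proof}

The next lemma uses one path in the Farey graph for each letter of a reduced word. Let $\Phi_0$ be the standard complete flag in $\Q^n$, whose stabiliser is the group of upper triangular matrices.

\begin{lemma}\label{lemM}
For each complete flag $\Phi$ in $\Q^n$ there are $u\in\mathcal{U}$ and $s\in\mathcal{S}_n$ with $u\Phi=s\Phi_0$.
\end{lemma}

\begin{proof}
By the Bruhat decomposition, $\Phi=vw\Phi_0$, where $v$ is a rational upper unitriangular matrix and $w$ is a permutation matrix. We use induction on the length of $w$. If $w$ is the identity, then $\Phi=\Phi_0$. Otherwise, write $w=\sigma w'$, where $\sigma$ transposes $i$ and $i+1$, and $w'$ is shorter than $w$.

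We regard $2\times 2$ matrices as acting on coordinates $i$ and $i+1$. Since $\sigma w'$ is longer than $w'$, the flag $\Phi'=w'\Phi_0$ is fixed by all invertible upper triangular $2\times 2$ matrices. Let $\mathcal{N}_\Q$ be the group of rational upper unitriangular matrices with entry 0 in position $(i,i+1)$, and let $\mathcal{N}=\mathcal{N}_\Q\cap\mathcal{U}$. Both groups are normalised by our copy of $\SL_2(\Z)$.

Write $v=\nu\left(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right)$ with $\nu\in\mathcal{N}_\Q$. After multiplying $\Phi$ by a power of $x_i$, we can assume that $t=a/c$, where $a$ and $c$ are coprime positive integers. Choose $h=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL_2(\Z)$ with $b,d\geq 0$; it is a product of the matrices $x_i$ and $y_i$. The matrices $h$ and $\left(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right)\sigma$ have proportional first columns, so they have the same effect on $\Phi'$. Therefore
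\[
\Phi=h\Phi_1,\quad\text{where}\quad \Phi_1=\nu_1\Phi'\quad\text{and}\quad \nu_1=h^{-1}\nu h\in\mathcal{N}_\Q.
\]
By induction, $u_1\Phi_1=s_1\Phi_0$ for some $u_1\in\mathcal{U}$ and $s_1\in\mathcal{S}_n$.

We need to replace $u_1$ by an element of $\mathcal{N}$. For an integer $r$, let $\mu_r=x_i^r\nu_1x_i^{-r}\nu_1^{-1}\in\mathcal{N}_\Q$. Since $x_i$ fixes $\Phi'$, we have $x_i^r\Phi_1=\mu_r\Phi_1$. The entries of $\mu_r$ are polynomials in $r$ with rational coefficients, and $\mu_0$ is the identity, so $\mu_r\in\mathcal{N}$ whenever $r$ is sufficiently divisible. Choose such an $r$ that exceeds the $(i,i+1)$ entry $m$ of $u_1$. Then $x_i^{r-m}u_1=\mu x_i^r$ for some $\mu\in\mathcal{N}$, and
\[
hx_i^{r-m}s_1\Phi_0=h\mu\mu_r\Phi_1=(h\mu\mu_rh^{-1})\Phi.
\]
Here $hx_i^{r-m}s_1\in\mathcal{S}_n$ and $h\mu\mu_rh^{-1}\in\mathcal{N}$, as required.
\end{proof}

The \emph{corner minors} of a matrix are those formed from its last $j$ rows and first $j$ columns, for some $j$.

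\begin{lemma}\label{lemN}
If $g\in\SL_n(\Z)$ has positive corner minors, then $AgB\in\mathcal{S}_n$ for some $A,B\in\mathcal{P}$.
\end{lemma}

\begin{proof}
Applying Lemma~\ref{lemM} to $g\Phi_0$ gives $ug\beta=s$, where $u\in\mathcal{U}$, $s\in\mathcal{S}_n$, and $\beta$ is an upper triangular integer matrix with diagonal entries $\pm1$. The $j$th corner minor of $s$ is that of $g$ multiplied by the first $j$ diagonal entries of $\beta$. The minors of $s$ are non-negative, so $\beta\in\mathcal{U}$. By Lemma~\ref{lemL}, we can write $u=p^{-1}A$ and $\beta=Bq^{-1}$ with $p,q,A,B\in\mathcal{P}$. Then $AgB=psq\in\mathcal{S}_n$.
\end{proof}

Part (i) of Theorem~\ref{thm6} is a special case of this lemma. For part (ii), use Lemma~\ref{lemI} to represent the given vector by a totally positive integer matrix $V$. By primitivity, $V$ forms the last $k$ rows of an integer matrix $g$ with determinant $\pm1$. The first $k$ corner minors of $g$ are positive. If the $j$th corner minor is non-zero, where $k\leq j<n$, then we can make the next one non-zero by permuting the top $n-j$ rows, because the first $j+1$ columns are linearly independent. We can then make it positive by changing the sign of row $n-j$ if necessary. In this way we arrange that all corner minors of $g$, including its determinant, are positive.

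By Lemma~\ref{lemN}, $AgB=C\in\mathcal{S}_n$ with $A,B\in\mathcal{P}$. Since $A$ is upper unitriangular, the last $k$ rows of $Ag$ form a matrix $V'$ with the same maximal minors as $V$, and
\[
V'B=(0\mid\mathrm{Id}_k)\,C.
\]
Starting from $(0\mid\mathrm{Id}_k)$, perform the column additions given by the letters of $C$, and then undo the letters of $B$ one at a time from the right. We finish at $V'$. Every intermediate matrix is the product of $(0\mid\mathrm{Id}_k)$ or $V'$ with an element of $\mathcal{S}_n$, so its maximal minors are non-negative. This proves Theorem~\ref{thm6}.

\end{document}
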